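# A short proof of the central limit theorem for products of ε-independent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cébron, Santos and Youssef proved a central limit theorem for products of ε-independent variables, using the Speicher–Wysoczański moment–cumulant formula and decorated graphons. We prove the theorem directly from the definitions, with a single two-term recursion in place of this machinery. The same argument gives their general theorem for arbitrary graphs on a grid, with an error $O(n^{-1/2})$ that is uniform in the graph.

## 1. The theorem

### Definitions

Let $(\mathcal A,\tau)$ be a unital $*$-algebra with a state. Subalgebras are unital. Graphs are finite and simple, and $\sim$ denotes adjacency, so that $v\not\sim v$.

A sequence $(v_1,\dots,v_m)$ of vertices of a graph $\Gamma$ is *reduced* if, whenever $i<j$ and $v_i=v_j$, there is $i<t<j$ with $v_t\not\sim v_i$. Subalgebras $(\mathcal B_v)_{v\in V(\Gamma)}$ are *$\Gamma$-independent* (or ε-independent) if:

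- **(I1)** $\mathcal B_u$ and $\mathcal B_v$ commute whenever $u\sim v$;
- **(I2)** $\tau(x_1\cdots x_m)=0$ whenever $m\ge1$, the $x_i\in\mathcal B_{v_i}$ are centred, and $(v_1,\dots,v_m)$ is reduced.

Variables are $\Gamma$-independent if the algebras they generate are.

For graphs $f$ and $G$, let $\rho(f,G)$ be the proportion of maps $V(f)\to V(G)$ that send edges to edges. A *graphon* is a symmetric measurable function $w:[0,1]^2\to[0,1]$. We write $G_n\to w$ if, for every graph $f$,
$$\rho(f,G_n)\longrightarrow\rho(f,w):=\int_{[0,1]^{V(f)}}\prod_{\{u,v\}\in E(f)}w(x_u,x_v)\,dx .$$

### The limit law

Fix a graph $H$ on $[L]=\{1,\dots,L\}$ and a graphon $w$. Let $J_1,\dots,J_p$ be nonempty subsets of $[L]$, and let $\alpha\in\{1,*\}^p$.

Let $P_2^J$ be the set of pairings $\pi$ of $[p]$ such that $J_r=J_s$ for each pair $e=\{r,s\}\in\pi$. Write $J_e$ for this common set, and call $e$ *parallel* if $\alpha_r=\alpha_s$. Two pairs *cross* if their elements alternate. Call $\pi\in P_2^J$ *admissible* if:

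- **(A1)** $J_e$ is a clique of $H$ for every parallel pair $e$;
- **(A2)** whenever $e,e'$ cross, $l\sim l'$ for all $l\in J_e$ and $l'\in J_{e'}$ with $l\ne l'$.

Let $f_{\pi,J}$ be the graph on $\pi$ in which $e,e'$ are adjacent when they cross and $J_e\cap J_{e'}\neq\emptyset$. On the free $*$-algebra with generators $s_I$, $\emptyset\ne I\subseteq[L]$, define a unital linear functional by
$$\varphi\big(s_{J_1}^{\alpha_1}\cdots s_{J_p}^{\alpha_p}\big)=\sum_{\pi\text{ admissible}}\rho(f_{\pi,J},w).\tag{1}$$
This is the joint law of [1, Corollary 3.2].

**Theorem** ([1, Theorems 1.3 and 3.3]). *Let $G_n$ be graphs on $[n]$ with $G_n\to w$. For each $n$, let $\mathcal A_1,\dots,\mathcal A_L$ be $H$-independent subalgebras, and for each $l$ let $a_{1,l},\dots,a_{n,l}\in\mathcal A_l$ be $G_n$-independent self-adjoint variables. Suppose that all these variables have the same fixed law, with mean $\lambda$ and variance $\sigma^2$. Then*
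$$S_n=\frac1{\sqrt n}\sum_{k=1}^n\big(a_{k,1}\cdots a_{k,L}-\lambda^L\big)$$
*converges in $*$-moments to $\sum_{I\neq\emptyset}\sigma^{|I|}\lambda^{L-|I|}s_I$.*

### Earlier proofs and what is new

Młotkowski [6] introduced ε-independence and proved a central limit theorem with $q$-Gaussian limits. The case $L=1$ of the Theorem is in [2].

The tensor case has $H$ complete and $G_n$ edgeless. For $L=2$ it is due to Lancien, Santos and Youssef [4], and Skoufranis [9] gave a proof by bi-free cumulants. Nechita and Park [7] obtained it for all $L$ by developing tensor free cumulants.

The only proof of the full Theorem that I know is the one in [1]. It evaluates mixed moments by the Speicher–Wysoczański formula [10], a sum of products of free cumulants over ε-noncrossing partitions. It then encodes the independence graph as a graphon with values in $2^L\times2^L$ matrices, proves a limit theorem for these decorated graphons, and identifies the decorated limit of a lexicographic product.

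The contribution here is a proof that needs none of these tools and invokes no outside result.

- The recursion (2) below replaces free cumulants, ε-noncrossing partitions and the formula of [10].
- Each pairing contributes an ordinary homomorphism density of $G_n$ at finite $n$. Passing to the limit is then just the definition of $G_n\to w$.
- The estimate behind the Theorem (Proposition 3) holds uniformly over all graphs, with no convergence hypothesis.

Sections 2 and 3 contain the whole proof. They include the passage from nested independence to independence over one graph, which [1] uses without proof.

The frame is still the method of moments [8, Lecture 8], and conditions (G1) and (G2) below are those found in [1]. The recursion is the graph version of Voiculescu's centring argument [8, Lecture 5]. As statements, Lemma 1 follows from [10], and Lemma 2 is the associativity of ε-independence (see [3] for a more general setting).

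## 2. Words

Given subalgebras $(\mathcal B_v)_{v\in V(\Gamma)}$, a *letter of colour $v$* is a centred element of $\mathcal B_v$, tagged with $v$. A *word* $W$ is a finite sequence of letters, and $\tau(W)$ is $\tau$ of their product. The empty word has $\tau(W)=1$. A word is *reduced* if its sequence of colours is. Two distinct colours $u,v$ *cross* in $W$ if they appear in the order $uvuv$ or $vuvu$, not necessarily consecutively.

Assume that the $\mathcal B_v$ are $\Gamma$-independent. A word that is not reduced has the form $W=P\,x\,M\,y\,Q$, where $x,y$ are letters of the same colour $v$ and all colours in $M$ are adjacent to $v$. Slide $x$ across $M$ by (I1), and put $(xy)^\circ=xy-\tau(xy)$, a letter of colour $v$. This gives
$$\boxed{\ \tau(W)=\tau(xy)\,\tau(PMQ)+\tau\big(PM\,(xy)^\circ\,Q\big).\ }\tag{2}$$
Both words on the right are shorter than $W$.

**Lemma 1.** *(a) If some colour occurs exactly once in a word $W$, then $\tau(W)=0$.*

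*Now let $z_v\in\mathcal B_v$ be centred variables with a common law of variance $\sigma^2$, and let $W=z_{v_1}\cdots z_{v_m}$.*

*(b) Suppose that each colour in $W$ occurs exactly twice. Then $\tau(W)=\sigma^m$ if every two crossing colours are adjacent, and $\tau(W)=0$ otherwise.*

*(c) $|\tau(W)|$ is bounded in terms of $m$ and the law alone.*

*Proof.* (a) Use induction on the length. If $W$ is reduced, apply (I2). Otherwise apply (2). The lone colour is not $v$, so it occurs exactly once in both shorter words.

(b) Use induction on the length, starting from the empty word.

Suppose that $W$ is nonempty and reduced, so that $\tau(W)=0$. Take a colour $v$ whose two letters are closest together. Between them lies a letter of some colour $u\not\sim v$. By minimality, the other letter of colour $u$ is not between them. So $u$ and $v$ cross, and the claimed value is also $0$.

If $W$ is not reduced, apply (2). The last term vanishes by (a), so $\tau(W)=\sigma^2\tau(PMQ)$. Every colour that crosses $v$ occurs in $M$, and is therefore adjacent to $v$. Hence the condition on crossings holds for $W$ if and only if it holds for $PMQ$.

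(c) Applying (2) until only reduced words remain computes $\tau(W)$. Every letter that arises is a polynomial in a single $z_v$. So the computation uses only the law and the pattern of equalities and adjacencies among $v_1,\dots,v_m$. For each $m$ there are finitely many such patterns. ∎

**Lemma 2.** *The variables $a_{k,l}$ of the Theorem are $\Gamma_n$-independent, where $\Gamma_n$ is the lexicographic graph on $[n]\times[L]$:*
$$(k,l)\sim(k',l')\iff l\sim l'\text{ in }H,\quad\text{or}\quad l=l'\text{ and }k\sim k'\text{ in }G_n .$$

*Proof.* Condition (I1) is immediate. For (I2), take a nonempty reduced word $W$, cut into $q$ nonempty consecutive blocks, each coloured within one layer $[n]\times\{l\}$. Single letters always give such a cutting. We show $\tau(W)=0$ by induction on $q$.

Each block is reduced, and $\Gamma_n$ restricts to $G_n$ on each layer. By $G_n$-independence, the product of a block in layer $l$ is a centred element of $\mathcal A_l$. If the layers of the blocks form a reduced sequence for $H$, as they do when $q=1$, then $\tau(W)=0$ by $H$-independence.

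Otherwise two blocks in some layer $l$ are separated only by blocks in layers adjacent to $l$. Slide the first up to the second and join them. This leaves the product unchanged and gives $q-1$ blocks. The new word is still reduced: reducedness depends only on the relative order of letters with non-adjacent (possibly equal) colours, and no two such letters were exchanged. ∎

## 3. The count

Let $\Gamma$ be any graph on $[n]\times[L]$. Let $z_{k,l}$ be $\Gamma$-independent, self-adjoint and centred, with a common law of variance $\sigma^2$. For nonempty $I\subseteq[L]$, put
$$z_{k,I}=\prod_{l\in I}z_{k,l}\quad\text{(in increasing order of }l),\qquad Z_I=\frac1{\sqrt n}\sum_{k=1}^n z_{k,I}.$$
Fix $J_1,\dots,J_p$ and $\alpha$, and let $m=\sum_r|J_r|$. For $\pi\in P_2^J$, call a map $k:\pi\to[n]$ *good* if:

- **(G1)** $\{k_e\}\times J_e$ is a clique of $\Gamma$ for every parallel pair $e$;
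- **(G2)** whenever $e,e'$ cross, $(k_e,l)\sim(k_{e'},l')$ for all $l\in J_e$ and $l'\in J_{e'}$.

Let $d(\pi,\Gamma)$ be the proportion of maps $\pi\to[n]$ that are good.

**Proposition 3.** *With an implied constant depending only on $p$, $L$ and the law,*
$$\tau\big(Z_{J_1}^{\alpha_1}\cdots Z_{J_p}^{\alpha_p}\big)=\sigma^m\sum_{\pi\in P_2^J}d(\pi,\Gamma)+O(n^{-1/2}).\tag{3}$$

*Proof.* The left side is $n^{-p/2}\sum_{k\in[n]^p}\tau(W_k)$, where
$$W_k=z_{k_1,J_1}^{\alpha_1}\cdots z_{k_p,J_p}^{\alpha_p}.$$
This is a word of length $m$. Its $r$-th factor lists the colours $\{k_r\}\times J_r$, in increasing order if $\alpha_r=1$ and in decreasing order if $\alpha_r=*$.

If some value occurs only once in $k$, then $\tau(W_k)=0$ by Lemma 1(a). If each value in $k$ occurs at least twice and one occurs at least three times, then $k$ takes at most $(p-1)/2$ values. There are $O(n^{(p-1)/2})$ such tuples, so by Lemma 1(c) they contribute $O(n^{-1/2})$.

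Each remaining tuple amounts to a pairing $\pi$ of $[p]$ and an injection $k:\pi\to[n]$. If $\pi\notin P_2^J$, some colour occurs only once and $\tau(W_k)=0$. If $\pi\in P_2^J$, each colour occurs exactly twice, and the crossings are as follows.

- Colours belonging to different pairs cross exactly when those pairs cross.
- Two colours belonging to the same pair cross exactly when its two factors list them in the same order, that is, when the pair is parallel.

By Lemma 1(b), $\tau(W_k)$ is $\sigma^m$ if $k$ is good and $0$ otherwise. All but a proportion $O(1/n)$ of the $n^{p/2}$ maps $\pi\to[n]$ are injective, so (3) follows. ∎

**Proof of the Theorem.** Put $z_{k,l}=a_{k,l}-\lambda$. Expanding $\prod_l(\lambda+z_{k,l})$ gives
$$S_n=\sum_{I\ne\emptyset}\lambda^{L-|I|}Z_I .$$
By Lemma 2, Proposition 3 applies with $\Gamma=\Gamma_n$. For this graph, (G1) is (A1), and the cases $l\ne l'$ of (G2) are (A2). The cases $l=l'$ of (G2) say that $k$ sends edges of $f_{\pi,J}$ to edges of $G_n$. Thus
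$$d(\pi,\Gamma_n)=\mathbf 1_{\{\pi\text{ admissible}\}}\;\rho(f_{\pi,J},G_n).$$
Since $G_n\to w$, the moment (3) converges to $\sigma^m$ times (1). Hence $(Z_I)_I$ converges in joint $*$-moments to $(\sigma^{|I|}s_I)_I$, and the Theorem follows. ∎

If $\sigma>0$, this exhibits $\varphi$ as a pointwise limit of states, so $\varphi$ is a state. If $\sigma=0$, the limit of $S_n$ is $0$.

## 4. The other results of [1]

Nothing in this section is needed for the Theorem. It shows that the remaining results of [1] also follow without cumulants.

### Arbitrary grid graphs ([1, Theorem 3.1])

Let $\Gamma_n$ now be arbitrary graphs on $[n]\times[L]$, and let $\sigma=1$. In [1], $\Gamma_n$ is encoded by matrices $\gamma_n(i,j)$ indexed by subsets of $[L]$. For $i\ne j$ and nonempty $I,I'$:

- $\gamma_n(i,j)_{I,I'}$ is the indicator that $\{i\}\times I$ is completely joined to $\{j\}\times I'$;
- $\gamma_n(i,j)_{I,\emptyset}$ is the indicator that $\{i\}\times I$ is a clique.

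The hypothesis of [1, Theorem 3.1] is that every decorated homomorphism density $\rho(F,\gamma_n)$ converges to the corresponding density $\rho(F,\mathbf w)$ of a decorated graphon $\mathbf w$. The conclusion is that the left side of (3) tends to $\sum_{\pi\in P_2^J}\rho(F_\pi,\mathbf w)$. Here $F_\pi$ is a decorated graph on $\pi\sqcup\{\xi\}$, and $\rho(F_\pi,\gamma_n)$ is the average over all $k:\pi\sqcup\{\xi\}\to[n]$ of
$$\prod_{e\text{ parallel}}\gamma_n(k_e,k_\xi)_{J_e,\emptyset}\prod_{\{e,e'\}\text{ crossing}}\gamma_n(k_e,k_{e'})_{J_e,J_{e'}} .$$
This product lies in $[0,1]$, and for injective $k$ it is the indicator that $k|_\pi$ is good. So $\rho(F_\pi,\gamma_n)=d(\pi,\Gamma_n)+O(1/n)$, and the conclusion follows from (3).

### Free layers and tensors ([1, Corollaries 1.4 and 1.5])

Let $w=0$, as happens when the $G_n$ are edgeless. Let $h$ be the graph on the nonempty subsets of $[L]$ in which $I\sim I'$ when $l\sim l'$ for all $l\in I$ and $l'\in I'$. If $H$ is complete, this just says $I\cap I'=\emptyset$. We work modulo the null ideal $\{x:\varphi(bxc)=0\text{ for all }b,c\}$, which changes no moments.

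**Corollary 4.** *If $w=0$, then $s_I$ is standard semicircular when $I$ is a clique of $H$, and standard circular otherwise. The $*$-algebras generated by the $s_I$ are $h$-independent.*

*Proof.* Formula (1) now counts the pairings in $P_2^J$ that satisfy (A1) and in which crossing pairs carry $h$-adjacent sets. Call these pairings *allowed*.

For a single set $I$, the allowed pairings are all noncrossing pairings if $I$ is a clique. Otherwise they are the noncrossing pairings in which each pair joins a $1$ to a $*$. These counts are the semicircular and circular $*$-moments [8].

Exchanging two neighbouring factors with $h$-adjacent sets does not change the count. This gives (I1).

For (I2), by linearity it suffices to consider $\varphi\big(\prod_{j=1}^q(M_j-\varphi(M_j))\big)$, where $M_j$ is a nonconstant $*$-monomial in $s_{I_j}$ and $(I_1,\dots,I_q)$ is reduced. If a monomial is paired entirely within itself, its pairs cross no outside pair. So by inclusion–exclusion, as in [5, Chapter 1], this moment counts the allowed pairings in which every $M_j$ has a pair leaving it.

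Suppose that such a pairing exists. Choose a pair joining some $M_i$ to some $M_j$ with $j-i>0$ minimal. Then $I_i=I_j$, so $I_t\not\sim I_i$ for some $i<t<j$. By minimality, a pair leaving $M_t$ ends outside $M_i,\dots,M_j$. It therefore crosses the chosen pair, which is not allowed. Hence the count is $0$. ∎

## References

1. G. Cébron, P. O. Santos, P. Youssef, *Central limit theorem for ε-independent products and higher-order tensors*, arXiv:2504.10059.
2. G. Cébron, P. O. Santos, P. Youssef, *Graphon-theoretic approach to central limit theorems for ε-independence*, arXiv:2411.13062.
3. N. Gilliers, D. Jekel, *Bigraph independence: a mixture of the five natural independences*, arXiv:2601.15215.
4. C. Lancien, P. O. Santos, P. Youssef, *Central limit theorem for tensor products of free variables*, Canad. J. Math., doi:10.4153/S0008414X24001147; arXiv:2404.19662.
5. J. A. Mingo, R. Speicher, *Free Probability and Random Matrices*, Springer, 2017.
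6. W. Młotkowski, *Λ-free probability*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 7 (2004), 27–41.
7. I. Nechita, S.-J. Park, *Tensor free probability theory: asymptotic tensor freeness and central limit theorem*, arXiv:2504.01782.
8. A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.
9. P. Skoufranis, *Central limit theorem for tensor products of free variables via bi-free independence*, arXiv:2405.19216.
10. R. Speicher, J. Wysoczański, *Mixtures of classical and free independence*, Arch. Math. 107 (2016), 445–453.
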